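# A Bochner proof of the rigidity of Lie foliations with locally symmetric leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meigniez and Nozawa proved that a minimal Lie foliation of a closed manifold is homogeneous up to a finite cover if its leaves are locally isometric to a symmetric space of non-compact type without hyperbolic plane factor. Their proof goes case by case. It rests on the barycentre method of Besson–Courtois–Gallot and on two quasi-isometric rigidity theorems of Kleiner–Leeb. We give a short proof that uses none of these and treats all cases at once. Its core is a maximum principle, a Bochner formula and one integration by parts. Minimality and the finite cover turn out to be unnecessary.

## 1. Introduction

Let $\mathcal F$ be a $G$-Lie foliation of a closed connected manifold $M$, and put $\Gamma=\pi_1M$. As in the proofs of [MN], we take the Lie group $G$ connected and simply connected. This excludes no foliation (see the final remark). By Fedida's theorem [F], the leaves of the lifted foliation on the universal cover are the fibres of a smooth fibre bundle $D:\widetilde M\to G$. Moreover $D(\gamma x)=\operatorname{hol}(\gamma)D(x)$ for a homomorphism $\operatorname{hol}:\Gamma\to G$.

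**Theorem.** *Let $X$ be a Riemannian symmetric space of non-compact type with no two-dimensional irreducible factor, and let $H=\operatorname{Isom}(X)$. Suppose that $T\mathcal F$ carries a continuous metric $\sigma$ whose restriction to each leaf is smooth and locally isometric to $X$. Then there are a homomorphism $r:\Gamma\to H$ and a smooth $r$-equivariant map $v:\widetilde M\to X$ such that*
$$(v,D):\widetilde M\longrightarrow X\times G$$
*is a diffeomorphism. In particular, $(r,\operatorname{hol})$ embeds $\Gamma$ as a uniform lattice of $H\times G$ acting freely on $X\times G$, and $(M,\mathcal F)$ is smoothly conjugate to the homogeneous $G$-Lie foliation of $\Gamma\backslash(X\times G)$.*

We do not assume that the leafwise derivatives of $\sigma$ vary continuously from leaf to leaf.

### Previous results

Zimmer [Z] used cocycle superrigidity to treat minimal Lie foliations with leaves isometric to $X$, when all factors of $X$ have rank at least two. His argument shows that they are pullbacks of homogeneous foliations.

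Meigniez and Nozawa [MN] proved the theorem above for minimal foliations, up to a finite cover. To our knowledge, theirs is the only proof so far. They lift right translations of $G$ to quasi-isometries between the fibres of $D$, and straighten these into isometries in three cases.

- In rank one they use the sharp Jacobian estimate of [BCG], its equality case, and a quantitative Morse lemma.
- In irreducible higher rank they use the rigidity of quasi-isometries [KL, Theorem 1.1.3].
- For products they use both of these and the splitting of quasi-isometries [KL, Theorem 1.1.2].

They then smooth the resulting conjugacy using Thurston's triangulations in general position.

### What is new

The contribution of this paper is the proof. Since $G$ is simply connected, it suffices to straighten the lifts of *small* translations, and these are almost isometric. The problem is therefore one of local rigidity, in the spirit of Calabi and Weil. We replace the almost isometries by harmonic maps (§2), and show that the squared distortion of these maps is bounded by a divergence (§3). The divergence has integral zero over $M$, so the distortion vanishes (§4). A convolution then makes the conjugacy smooth (§5).

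The argument needs no boundary at infinity, no buildings and no classification of symmetric spaces. It also removes minimality and the finite cover from the statement.

The overall plan (straighten, obtain a $G$-action, smooth) and the use of the invariant measure are taken from [MN]. Leafwise harmonic maps go back to Gromov [Gr]. Section 2 combines a computation of Schoen–Yau [SY] with the usual exhaustion by Dirichlet problems; much more general existence theorems, which we do not need, are in [BH, RS]. Section 3 is a nonlinear form of Koiso's infinitesimal rigidity argument for Einstein metrics [Ko], [Be, §12.H]. Smoothing almost isometries by convolution is classical; see [Ka].

### Results quoted

Besides Fedida's theorem and textbook geometry, we use three classical facts.

**(A)** [Ha] If $\Omega\subset X$ is a closed ball and $f:\Omega\to X$ is smooth, there is a smooth harmonic map $\Omega\to X$ equal to $f$ on $\partial\Omega$.

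**(B)** A locally uniformly bounded sequence of harmonic maps from an open subset of $X$ to $X$ has a subsequence converging in $C^\infty_{\rm loc}$ to a harmonic map. This is Cheng's gradient estimate [Cg] followed by elliptic regularity; see [BH, §§3.2–3.3].

**(C)** [Cv, Ch. II, §VII] Let $U$ be a connected open neighbourhood of $e$ in the simply connected group $G$. Let $\psi$ be a map from $U$ to an abstract group, with $\psi(ss')=\psi(s)\psi(s')$ whenever $s,s',ss'\in U$. Then $\psi$ extends to a homomorphism on $G$.

Facts (A) and (B) also hold for the hyperbolic plane, for which the theorem is false [MN, §2]. The hypothesis on the factors enters only in Lemma 3.

### Notation

Write $\sigma$ also for the given metric of $X$, and put $g=-\operatorname{Ric}(\sigma)$. This metric is obtained by rescaling the irreducible factors, and
$$\operatorname{Ric}(g)=-g .$$
The volume forms of $g$ and $\sigma$ differ by a constant factor, and $H$ is an open subgroup of $\operatorname{Isom}(X,g)$.

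Harmonicity always refers to $g$, as do all metric notions in §§2–3. We fix $o\in X$ and write $B(x)$ for the closed unit ball at $x$. Our conventions are $\Delta=\operatorname{tr}\nabla^2$, and $K(a,b)=\langle R(a,b)b,a\rangle$ for orthonormal $a,b$.

## 2. Harmonic maps near almost isometries

**Lemma 1.** *There is a constant $C=C(X)$ with the following property. Let $\Omega$ be $X$ or a closed ball. Let $u,w:\Omega\to X$ be harmonic, with $w^*g\ge\frac12 g$, and put $\rho=d(u,w)$. Suppose that $x\in\Omega$ and $\delta>0$ satisfy*
$$\rho\le\rho(x)+\delta\ \text{ on }\Omega\cap B(x),\qquad \rho<\rho(x)\ \text{ on }\partial\Omega\cap B(x).$$
*Then $\tanh\rho(x)\le C\delta$.*

*Proof.* We first show that at every interior point $y$ with $\rho(y)>0$,
$$\Delta\rho\ge\tfrac12\tanh\rho .\tag{1}$$
Let $\alpha:[0,\rho]\to X$ be the geodesic from $w(y)$ to $u(y)$. The operator $-R(\cdot,\dot\alpha)\dot\alpha$ on $\dot\alpha^\perp$ is parallel and nonnegative, with trace $1$. Choose a parallel orthonormal eigenframe $Z_i$, with eigenvalues $a_i^2$, where $0\le a_i\le1$.

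Let $(e_j)$ be an orthonormal basis at $y$. Let $\sum_i b_{ij}Z_i$ be the normal part of the Jacobi field along $\alpha$ with end values $dw(e_j)$ and $du(e_j)$. Since $(w,u):\Omega\to X\times X$ is harmonic, the second variation formula gives
$$\Delta\rho=\sum_j\operatorname{Hess}d\,\big((dw(e_j),du(e_j)),(dw(e_j),du(e_j))\big)=\sum_{i,j}\int_0^\rho\big(\dot b_{ij}^2+a_i^2b_{ij}^2\big)\,dt .$$
For given $b(0)$, the integral $\int_0^\rho(\dot b^2+a^2b^2)\,dt$ is minimized by a multiple of $\cosh a(\rho-t)$. The minimum is $a\tanh(a\rho)\,b(0)^2$, which is at least $a^2\tanh(\rho)\,b(0)^2$ for $0\le a\le1$. Also $\sum_j b_{ij}(0)^2=|(dw)^{\mathsf T}Z_i|^2\ge\frac12$, because a square matrix and its transpose have the same singular values. Since $\sum a_i^2=1$, this proves (1).

We may assume $\rho(x)>0$. On the boundary of $\Omega\cap B(x)$, the function $\rho-2\delta\,d(x,\cdot)^2$ is smaller than its value at $x$. So it attains its maximum at an interior point $y$, and $\rho(y)\ge\rho(x)$. By (1),
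$$\tfrac12\tanh\rho(x)\le\Delta\rho(y)\le2\delta\max_{B(o)}\Delta\, d(o,\cdot)^2 .\qquad\square$$

Let $\mathcal A_\varepsilon$ be the set of smooth maps $f:X\to X$ such that for every $x$ there is $\iota\in H$ with $d(f,\iota)\le\varepsilon$ on $B(x)$.

**Proposition 2.** *If $\varepsilon>0$ is small, every $f\in\mathcal A_\varepsilon$ is at bounded distance from a unique harmonic map $\hat f:X\to X$. With $h=\hat f^*g-g$, the following hold.*

*(a) $d(f,\hat f)\le C'\varepsilon$, where $C'=C'(X)$.*

*(b) $\sup_X(|h|+|\nabla h|+|\nabla^2h|)\to0$ as $\varepsilon\to0$, uniformly in $f$.*

*(c) If $h=0$, then $\hat f\in H$.*

*(d) If $f_k,f\in\mathcal A_\varepsilon$ and $f_k\to f$ locally uniformly, then $\hat f_k\to\hat f$ in $C^\infty_{\rm loc}$.*

*Proof.* Let $u$ be a solution of the Dirichlet problem (A) for $f$ on a ball $\Omega$. Let $m=\max_\Omega d(u,f)$ be attained at $x$. Choose $\iota\in H$ within $\varepsilon$ of $f$ on $B(x)$, and put $\rho=d(u,\iota)$. Then
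$$\rho(x)\ge m-\varepsilon,\qquad \rho\le m+\varepsilon\ \text{ on }\Omega\cap B(x),\qquad\rho\le\varepsilon\ \text{ on }\partial\Omega\cap B(x).$$
If $m>2\varepsilon$, Lemma 1 with $w=\iota$ and $\delta=2\varepsilon$ gives $\tanh(m-\varepsilon)\le2C\varepsilon$. So for small $\varepsilon$ we always have $m\le C'\varepsilon$, with $C'=4C+2$. Letting $\Omega$ exhaust $X$ and using (B), we obtain a harmonic map $\hat f$ satisfying (a).

To prove (b), take any $\varepsilon_k\to0$, $f_k\in\mathcal A_{\varepsilon_k}$ and $x_k\in X$. After composing on both sides with elements of $H$, we may assume that $x_k=o$ and, by (a), that $\hat f_k\to\mathrm{id}$ uniformly on $B(o)$. By (B) the convergence is smooth near $o$. This gives (b).

In particular $\hat f^*g\ge\frac12g$ for small $\varepsilon$. Suppose that $u$ is harmonic and $\rho=d(u,\hat f)$ is bounded. Apply Lemma 1 with $\Omega=X$, at a point where $\rho\ge\sup\rho-\delta$, and let $\delta\to0$. We get $\rho=0$, which proves uniqueness.

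If $h=0$, then $\hat f$ is a local isometry, hence an isometry, of $(X,g)$. It is within $(C'+1)\varepsilon$ of an element of $H$ on $B(o)$. Since $H$ is open, (c) follows for small $\varepsilon$. Finally, (d) follows from (a), (B) and uniqueness. $\square$

## 3. The Bochner inequality

For an orthonormal basis $(e_i)$ of a tangent space of $X$, put $\kappa_{ij}=-K(e_i,e_j)$ for $i\ne j$, and $\kappa_{ii}=0$. Then $\kappa_{ij}=\kappa_{ji}\ge0$ and $\sum_j\kappa_{ij}=1$.

**Lemma 3.** *There is $\theta\in(0,1)$ such that, for all orthonormal bases and all real numbers $\lambda_i$,*
$$\tfrac12\sum_{i,j}\kappa_{ij}(\lambda_i+\lambda_j)^2\ge3\theta\sum_i\lambda_i^2 .$$

*Proof.* By homogeneity and compactness, it suffices to show that the left side is nonzero when $\lambda_1\ne0$. Suppose it is zero. Identify $T_oX$ with $\mathfrak p$ in the Cartan decomposition, so that $\kappa_{ij}=0$ if and only if $[e_i,e_j]=0$. Then $[e_i,e_j]=0$ whenever $\lambda_i+\lambda_j\neq0$.

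Let $E_\pm$ be the span of the $e_i$ with $\lambda_i=\pm\lambda_1$, and let $E=E_+\oplus E_-$. Then $E_+$ and $E_-$ are abelian, and $[E,E^\perp]=0$. By the Jacobi identity, $[E,E]$ annihilates $E^\perp$ and $[E^\perp,E^\perp]$ annihilates $E$. So the holonomy algebra $[\mathfrak p,\mathfrak p]$, which acts by skew maps, preserves $E$. Hence $E$ is tangent to a nontrivial product $Y$ of irreducible factors of $X$, and
$$\dim Y=\dim E_++\dim E_-\le2\operatorname{rank}Y .$$

But every irreducible factor has dimension greater than twice its rank $\ell$. For $\ell=1$ this is our hypothesis. For $\ell\ge2$, the dimension is at least $\ell$ plus the number of positive roots, and an irreducible root system of rank $\ell\ge 2$ has more than $\ell$ positive roots. This is a contradiction. $\square$

To a symmetric $2$-tensor $h$ we associate the vector fields $V$ and $W$ given, in an orthonormal frame, by
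$$V_i=\sum_{j,l}\big(h_{jl}\nabla_jh_{il}-h_{il}\nabla_jh_{jl}\big),\qquad W=\tfrac12\operatorname{grad}|h|^2-(1-\theta)V .\tag{2}$$

**Proposition 4.** *If $\varepsilon$ is small, $f\in\mathcal A_\varepsilon$ and $h=\hat f^*g-g$, then*
$$\operatorname{div}W\ge\tfrac\theta2|h|^2 .$$

*Proof.* Put $u=\hat f$. At a given point, choose an orthonormal basis $(e_i)$ diagonalizing $h$, with eigenvalues $\lambda_i$. Write $u_i=du(e_i)$ and $u_{ij}=\nabla du(e_i,e_j)$. The $u_i$ form an orthogonal basis, with $|u_i|^2=1+\lambda_i$. Let $\kappa'_{ij}$ be the curvature coefficients of the basis $(u_i/|u_i|)$.

Below, $o(1)$ denotes quantities tending to $0$ uniformly as $\varepsilon\to0$. By Proposition 2(b), $\lambda_i=o(1)$. Also $\kappa'_{ij}=\kappa_{ij}+o(1)$, since the $-\kappa'_{ij}$ are sectional curvatures of $g+h$. Moreover $|\nabla du|=O(|\nabla h|)$, because
$$2\langle u_{ij},u_l\rangle=\nabla_ih_{jl}+\nabla_jh_{il}-\nabla_lh_{ij}.$$

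The Weitzenböck formula for a harmonic map reads
$$(\Delta du)(e_i)=du(\operatorname{Ric}e_i)-\sum_jR(u_i,u_j)u_j .$$
Using $\operatorname{Ric}=-g$ and $\sum_j\kappa'_{ij}=1$, we get
$$\begin{aligned}\tfrac12(\Delta h)_{ii}&=\sum_j|u_{ij}|^2-(1+\lambda_i)+\sum_j\kappa'_{ij}(1+\lambda_i)(1+\lambda_j)\\&=\sum_j|u_{ij}|^2+(1+\lambda_i)\sum_j\kappa'_{ij}\lambda_j .\end{aligned}$$
Since $\frac12\Delta|h|^2=|\nabla h|^2+\sum_i\lambda_i(\Delta h)_{ii}$, it follows that
$$\tfrac12\Delta|h|^2=|\nabla h|^2+2\sum_{i,j}\kappa_{ij}\lambda_i\lambda_j+\mathcal E,\qquad \mathcal E=o(1)\big(|h|^2+|\nabla h|^2\big).\tag{3}$$

Next, differentiating (2) gives
$$\operatorname{div}V=\sum_{i,j,l}\nabla_ih_{jl}\nabla_jh_{il}-|\operatorname{div}h|^2+\sum_{i,j,l}h_{jl}(\nabla_i\nabla_j-\nabla_j\nabla_i)h_{il}.$$
The first sum is at most $|\nabla h|^2$, by Cauchy–Schwarz. By the Ricci identity, the last sum equals $\sum_{i,j}\lambda_j\kappa_{ij}(\lambda_i-\lambda_j)$. Symmetrizing in $i,j$, we obtain
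$$\operatorname{div}V\le|\nabla h|^2-\tfrac12\sum_{i,j}\kappa_{ij}(\lambda_i-\lambda_j)^2 .\tag{4}$$

Combining (3) and (4),
$$\operatorname{div}W\ge\theta|\nabla h|^2+\tfrac12\sum_{i,j}\kappa_{ij}(\lambda_i+\lambda_j)^2-\tfrac\theta2\sum_{i,j}\kappa_{ij}(\lambda_i-\lambda_j)^2+\mathcal E .$$
Now use Lemma 3 and the bound $\frac12\sum\kappa_{ij}(\lambda_i-\lambda_j)^2\le\sum\kappa_{ij}(\lambda_i^2+\lambda_j^2)=2|h|^2$. They show that the right side is at least $\theta(|\nabla h|^2+|h|^2)+\mathcal E$. The claim follows for small $\varepsilon$. $\square$

From now on, fix $\varepsilon$ so small that Propositions 2 and 4 hold and $|h|+|\nabla h|\le1$.

## 4. A continuous conjugacy

Lift $\sigma$ to $\widetilde M$, and let $L_x$ be the fibre of $D$ through $x$. The fibres are complete because $M$ is compact. They are connected and simply connected because $\pi_1G=\pi_2G=0$. So they are isometric to $X$. A *frame at $x$* is a $\sigma$-isometry $p:X\to L_x$ with $p(o)=x$. On each fibre we again put $g=-\operatorname{Ric}(\sigma)$.

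**Step 1: small translations lift to almost isometries.** Choose a smooth complement to $T\mathcal F$ in $TM$. A left-invariant vector field $\xi$ on $G$ lifts through $D$ to a unique vector field tangent to this complement. The lift is $\Gamma$-invariant, hence complete. For $s=\exp\xi$ with $\xi$ small, let $\Phi_s$ be its time-one map. Then $\Phi_s(x)$ is smooth in $(s,x)$, and
$$\Phi_e=\mathrm{id},\qquad D(\Phi_sx)=D(x)s,\qquad \Phi_s\circ\gamma=\gamma\circ\Phi_s\quad(\gamma\in\Gamma).$$
Since $M$ is compact and $\sigma$ is continuous, $\Phi_s$ is $\Lambda(s)$-bi-Lipschitz for $\sigma$ on every fibre, where $\Lambda(s)\to1$ as $s\to e$.

The Arzelà–Ascoli theorem gives the following fact.

> $(*)$ Let $f_k$ be diffeomorphisms of $(X,\sigma)$ whose bi-Lipschitz constants tend to $1$, with $f_k(o)$ bounded. Then a subsequence converges locally uniformly to an element of $H$.

By $(*)$ and homogeneity, there is $\Lambda_0>1$ such that every $\Lambda_0$-bi-Lipschitz diffeomorphism of $(X,\sigma)$ belongs to $\mathcal A_\varepsilon$. Fix a connected symmetric open neighbourhood $U$ of $e$ on which $\Lambda\le\Lambda_0$.

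**Step 2: harmonic replacement.** For $s\in U$, define $\Psi_s:\widetilde M\to\widetilde M$ on each fibre $L_x$ as the unique harmonic map $L_x\to L_{\Phi_sx}$ at bounded distance from $\Phi_s$. In terms of frames $p$ at $x$ and $q$ at $\Phi_sx$,
$$\Psi_s\circ p=q\circ\hat f,\qquad\text{where } f=q^{-1}\Phi_s\,p\in\mathcal A_\varepsilon .$$
By uniqueness, $\Psi_s$ commutes with $\Gamma$. Put $h_s=\Psi_s^*g-g$ along the fibres.

We claim that $\Psi_s(x)$ and $|h_s|(x)$ are continuous in $(s,x)$. Let $(s_k,x_k)\to(s,x)$, and choose frames $p_k$ at $x_k$ and $q_k$ at $\Phi_{s_k}x_k$. Put $a_k=D(x_k)^{-1}D(x)$, so that $a_k\to e$. Applying $(*)$ to $\Phi_{a_k}p_k:X\to L_x$, we see that a subsequence of $p_k$ converges locally uniformly to a frame $p$ at $x$. Likewise we may assume that $q_k$ converges to a frame $q$ at $\Phi_sx$.

The maps $f_k=q_k^{-1}\Phi_{s_k}p_k$ fix $o$, are uniformly Lipschitz, and satisfy $q_kf_k=\Phi_{s_k}p_k$. They therefore converge locally uniformly to $f=q^{-1}\Phi_sp$. By Proposition 2(d),
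$$\Psi_{s_k}(x_k)=q_k\hat f_k(o)\to\Psi_s(x),\qquad |h_{s_k}|(x_k)=|\hat f_k^*g-g|(o)\to|h_s|(x).$$
This applies to every subsequence of $(s_k,x_k)$, which proves the claim.

**Step 3: the harmonic maps are isometries.** Fix $s\in U$, and form the field $W$ of (2) from $h_s$. Both are $\Gamma$-invariant, so they descend to $M$. The field $W$ is bounded, and is tangent to the leaves and smooth along them. Both $W$ and $\operatorname{div}W$ are Borel. Indeed, they are built from leafwise derivatives of the continuous objects $\sigma$ and $\Psi_s$, and derivatives are pointwise limits of difference quotients.

Let $\mu$ be the measure on $M$ given in foliated charts by integrating the $\sigma$-volume of the plaques against a left Haar measure of $G$. It is well defined because the transverse coordinate changes are left translations. It has a positive continuous density.

Let $(\chi_j)$ be a finite smooth partition of unity subordinate to foliated charts. Proposition 4, Fubini's theorem and the divergence theorem on each plaque give
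$$\frac\theta2\int_M|h_s|^2\,d\mu\le\sum_j\int_M\chi_j\operatorname{div}W\,d\mu=-\sum_j\int_Md\chi_j(W)\,d\mu=0 .$$
Since $|h_s|$ is continuous, $h_s=0$ everywhere. By Proposition 2(c), $\Psi_s$ maps each fibre $\sigma$-isometrically onto a fibre.

**Step 4: the action of $G$.** Let $s,s',ss'\in U$. The points $\Phi_{s'}\Phi_sx$ and $\Phi_{ss'}x$ lie in the same fibre. Their distance in that fibre is a locally bounded, $\Gamma$-invariant function of $x$, so it is bounded. Hence, on each fibre, $\Psi_{s'}\Psi_s$ is an isometry at bounded distance from $\Phi_{ss'}$. Isometries are harmonic, so uniqueness gives
$$\Psi_{s'}\Psi_s=\Psi_{ss'} .$$
By (C), $x\cdot s=\Psi_s(x)$ extends to a right action of $G$ on $\widetilde M$. Since $U$ generates $G$, this action is continuous, commutes with $\Gamma$, is isometric on the fibres, and satisfies $D(x\cdot s)=D(x)s$.

Identify $D^{-1}(e)$ isometrically with $X$, and define
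$$\tilde c(x)=\big(x\cdot D(x)^{-1},\,D(x)\big),\qquad r(\gamma)y=(\gamma y)\cdot\operatorname{hol}(\gamma)^{-1}.$$
Then $r:\Gamma\to H$ is a homomorphism. The map $\tilde c:\widetilde M\to X\times G$ is an $(r,\operatorname{hol})$-equivariant homeomorphism, with inverse $(y,s)\mapsto y\cdot s$.

So $\Gamma$ acts freely, properly discontinuously and cocompactly on $X\times G$. This space is the quotient of $H\times G$ by a compact subgroup. Therefore $(r,\operatorname{hol})$ embeds $\Gamma$ as a uniform lattice.

Let $M_0=\Gamma\backslash(X\times G)$, with its homogeneous foliation $\mathcal F_0$ and its smooth leafwise metric $\sigma_0$. The map $\tilde c$ induces a homeomorphism $c:M\to M_0$ that sends leaves isometrically onto leaves.

## 5. Smoothing

Embed $M_0$ in some $\mathbb R^N$, and let $\pi$ be a smooth retraction of a neighbourhood onto $M_0$. Let $\operatorname{pr}:TM_0\to T\mathcal F_0$ be the projection induced by $T(X\times G)=TX\oplus TG$.

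Put $n=\dim X$, and fix $\phi\in C_c^\infty(\mathbb R^n)$ with integral $1$. Use the charts and partition of unity of Step 3. For small $t>0$, set
$$c_{j,t}(x)=\int_{\mathbb R^n}c(x+tz)\,\phi(z)\,dz,\qquad F_t=\sum_j\chi_j\,c_{j,t}:M\to\mathbb R^N,$$
where $x+tz$ denotes translation along the plaque in the $j$-th chart. Then $F_t\to c$ uniformly as $t\to0$. The leafwise differential
$$d_{\mathcal F}c_{j,t}(x)=-\int_{\mathbb R^n}\frac{c(x+tz)-c(x)}{t}\otimes d\phi(z)\,dz\tag{5}$$
is continuous in $x$.

**Claim.** *For small $t$, the map $\operatorname{pr}\circ\, d_{\mathcal F}(\pi\circ F_t)$ is injective at every point of $M$.*

*Proof.* Suppose it fails at $x_k$ for $t=t_k$, where $t_k\to0$ and $x_k\to x$. Consider the maps
$$z\longmapsto\frac{c(x_k+t_kz)-c(x_k)}{t_k},\tag{6}$$
read at first in foliated charts of $M$ and $M_0$. They are isometries between rescaled metrics, and these metrics converge locally uniformly to the constant metrics $\sigma(x)$ and $\sigma_0(c(x))$. By Arzelà–Ascoli, a subsequence converges locally uniformly to a distance-preserving map of Euclidean spaces fixing $0$. This limit is a linear isometry $A:T_x\mathcal F\to T_{c(x)}\mathcal F_0$.

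A smooth change of chart, or the embedding in $\mathbb R^N$, acts on such a limit through its differential. So along this subsequence, (6) converges to the same $A$, as a map into $\mathbb R^N$, in each of our charts containing $x$. By (5) and integration by parts, $d_{\mathcal F}c_{j,t_k}(x_k)\to A$ for these charts. Now
$$d_{\mathcal F}F_t=\sum_j\chi_j\,d_{\mathcal F}c_{j,t}+\sum_j(c_{j,t}-c)\otimes d_{\mathcal F}\chi_j ,$$
so $d_{\mathcal F}F_{t_k}(x_k)\to A$. But $\operatorname{pr}\circ\, d\pi\circ A=A$ is injective, a contradiction. $\square$

Fix a small $t$. Convolve each $c_{j,t}$ also in the transverse variables, at a sufficiently small scale. This gives a smooth map $F$ such that $F$ and $d_{\mathcal F}F$ are uniformly close to $F_t$ and $d_{\mathcal F}F_t$. The conclusion of the Claim therefore holds for $F$.

The smooth map $\pi\circ F:M\to M_0$ is close to $c$, hence homotopic to it. So it lifts to an $(r,\operatorname{hol})$-equivariant map $\widetilde M\to X\times G$. Let $v$ be the first component of this lift. It is smooth and $r$-equivariant, and by the Claim it is a local diffeomorphism on each fibre of $D$.

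Thus $(v,D)$ is an equivariant local diffeomorphism. It induces a local diffeomorphism $M\to M_0$ of closed manifolds, which is a covering. Hence $(v,D)$ is a covering of the simply connected space $X\times G$, and so it is a diffeomorphism. This proves the theorem. $\blacksquare$

**Remark (the convention on $G$).** A Lie foliation modelled on a connected group is also modelled on the universal cover of that group. So the theorem applies to every foliation in the main theorem of [MN], whose proof begins with the same replacement.

In both papers, the group in the conclusion must be understood in this way. For example, let $S$ be a closed hyperbolic $3$-manifold whose fundamental group has a representation with dense image in $\mathrm{SU}(2)$. The suspension is a minimal $\mathrm{SO}(3)$-Lie foliation on a manifold with torsion-free fundamental group $\pi_1S$. This manifold is not covered by $\mathbf H^3\times\mathrm{SO}(3)$.
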